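# Fundamental Limits of Mixed Generalized Linear Models with Many Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a mixed generalized linear model, each response is produced by one of $\ell$ signals in $\mathbb R^d$, and the label of that signal is hidden. Under a Gaussian design, spectral methods need order $d/\alpha^2$ samples to estimate a signal of weight $\alpha$, whereas the known information-theoretic lower bound has order $d/\alpha$. Whether this is a statistical-computational gap was left open by Zhang, Mondelli and Venkataramanan. We determine the information-theoretic limit, with sharp constants, when $\ell$ diverges at most polynomially in $d$ and avoids windows around its integer powers. For every channel with finite $\chi^2$-information, the true threshold has order $d/\alpha^2$, and the mutual information and the optimal overlaps are given by a scalar variational formula. For $\ell$ up to a power of $d$, we also give a polynomial-time estimator that recovers the individual signals down to the spectral threshold. In mixed linear regression, that threshold is information-theoretically optimal if and only if the noise variance is at least $1/2$, and our estimator is then Bayes-optimal. Without noise, it leads to exact recovery from $(1/2+\varepsilon)\ell^2d$ samples.

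**Keywords.** Mixed regression, generalized linear models, information-theoretic threshold, spectral estimator, approximate message passing (AMP).

## 1. Introduction

We study the recovery of unit vectors $x_1,\dots,x_\ell\in\mathbb R^d$ from $n$ samples of a mixed generalized linear model (GLM):
$$
y_i\sim P_{\rm out}(\,\cdot\mid\langle a_i,x_{\upsilon_i}\rangle),\qquad \mathbb P(\upsilon_i=j)=\alpha_j,\qquad i\in[n].\tag{1.1}
$$
The covariates $a_i$ and the responses $y_i$ are observed, and the labels $\upsilon_i$ are not. Mixed linear regression, mixed logistic regression and mixed phase retrieval are standard examples. They describe populations whose subgroups obey different regression laws.

For a Gaussian design and fixed $\ell$, Zhang, Mondelli and Venkataramanan [25] showed that the best spectral method correlates with a signal of weight $\alpha$ once $n>\delta^{\rm spec}d/\alpha^2$, for an explicit constant $\delta^{\rm spec}$. Their lower bound for arbitrary estimators, obtained by revealing the labels, has order $d/\alpha$. They suggested that the mismatch reflects a statistical-computational gap, and left its nature open. The two orders separate when the weights are small, as they are in a mixture with many components. This raises a first question:

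> *How many samples does the best estimator need, and what accuracy does it reach?*

When weights coincide, a spectral method only estimates the span of the corresponding signals. Tensor methods separate the signals, but the guarantee in [24] for noiseless regression requires $\tilde O(\ell^{6}d)$ samples for constant accuracy and $\tilde O(\ell^{10}d)$ for exact recovery. Hence a second question:

> *When can the optimal performance be attained in polynomial time?*

### 1.1 Main contributions

We work with $\ell\to\infty$, weights of order $1/\ell$, and $n\asymp\ell^2d$.

- **Exact limits.** Our master theorem (Theorem 3.1) gives the limiting mutual information and the optimal overlap with each signal. It covers every channel with finite $\chi^2$-information and allows $\ell$ to be polynomially larger than $d$.
- **Sharp threshold.** A signal of weight $\alpha$ can be weakly recovered when $n\alpha^2/d$ exceeds an explicit constant, and not below it (Corollary 3.2). For these channels, the discrepancy between $1/\alpha$ and $1/\alpha^2$ is therefore not a computational gap.
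- **An efficient estimator.** For $\ell$ up to a power of $d$, we recover all signals above the spectral threshold in polynomial time. The overlap is given by the first local minimum of the potential whose global minimum gives the optimal overlap (Theorem 3.3).
- **A criterion for optimality.** We characterize the channels for which the two thresholds coincide (Corollary 3.4). For linear regression the condition is $\sigma^2\ge1/2$ (Corollary 3.5). Without noise, $(1/2+\varepsilon)\ell^2d$ samples suffice for exact recovery (Proposition 3.6).

**Proof techniques.** We replace the samples, one at a time, by Gaussian observations of the moment tensors of the signals, and then decouple the resulting model into $\ell$ rank-one problems. The estimator combines an outlier eigenspace, a small tensor decomposition, and an AMP iteration whose state evolution we prove for $n/d\to\infty$.

### 1.2 Related work

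Spectral thresholds were found in [17, 20] for a single GLM and in [25] for mixtures. Extensions to multi-index models with a fixed number of indices appear in [13, 14]. AMP for mixtures with fixed $\ell$ is analyzed in [23]. The Bayes-optimal limit of a single GLM is established in [3], and [1] gives a formula for a fixed number of indices under a technical assumption. Expansions at high noise in [8] produce a potential of the same shape as ours. The papers [8, 22] also derive predictions for wide networks by methods of statistical physics. To our knowledge, no sharp threshold was known for (1.1) with growing $\ell$.

For arbitrary regressors, mixed linear regression can be learned in polynomial time [7, 9], with large polynomials. We assume random signals and obtain exact constants. Statistical-query evidence that a factor $1/\alpha^2$ is necessary in a related noiseless problem is given in [10].

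Several ingredients are borrowed. The replacement argument follows the channel universality method of [15]. The rank-one formula in Lemma B.1 is a spherical, mixed-order version of [16], and our proof uses adaptive interpolation [4]. A reduction from growing rank to rank one was proved for matrices of rank $o(\sqrt{\log d})$ in [2], by a different method. We also use Gaussian conditioning [6], the outlier calculus of [5], random tensor contractions as in [18], and the device of reaching a spectral initialization by an auxiliary AMP [21, 25].

## 2. Preliminaries

We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the operator norm. Constants $C,c$ do not depend on $d$. Let $X=[x_1,\dots,x_\ell]$, let $\mathcal D$ denote the $n$ samples, and set $\mathrm{mmse}(S\mid\mathcal F)=\mathbb E|S-\mathbb E[S\mid\mathcal F]|^2$.

**Model.** The channel $P_{\rm out}$ is a fixed Markov kernel on $\mathbb R$. The channel and the weights are known.

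- **(A1)** The signals are independent and uniform on $\mathbb S^{d-1}$.
- **(A2)** The $a_i\sim\mathcal N(0,I_d)$, the labels and the signals are mutually independent.
- **(A3)** $\alpha_j=w_j/\ell$, where the $w_j$ lie in a fixed finite subset of $(0,\infty)$. The classes $J_w=\{j:w_j=w\}$ satisfy $|J_w|/\ell\to\nu_w>0$.
- **(A4)** $d,\ell\to\infty$ and $n/(\ell^2d)\to\delta\in(0,\infty)$. We put $\delta_w=\delta w^2$, the limit of $n\alpha_j^2/d$ for $j\in J_w$.

The information-theoretic results also require a growth regime, indexed by an integer $P$.

- **(A5)** Either $P=2$ and $\ell=o(d)$, or $P\ge3$ and $d^{P-2}\ll\ell\ll d^{P-1}/\log^2d$.

**Hermite coefficients.** Let $G\sim\mathcal N(0,1)$ and $Y\sim P_{\rm out}(\cdot\mid G)$. With $h_p$ the orthonormal Hermite polynomials, define
$$
\lambda_p(y)=\mathbb E[h_p(G)\mid Y=y],\qquad c_p=\mathbb E\lambda_p(Y)^2\le1,\qquad \xi_P(q)=\sum_{p\ge P}c_pq^p .
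$$
The sum $\chi^2=\sum_{p\ge1}c_p$ is the $\chi^2$-divergence of the law of $(G,Y)$ from the product of its marginals. When it is finite, the corresponding density is $L(y,g)=1+\sum_{p\ge1}\lambda_p(y)h_p(g)$.

- **(A6)** $0<\chi^2<\infty$.

This holds, for instance, for every informative channel with finitely many outputs and for linear regression with Gaussian noise. Under (A6), infinitely many $c_p$ are positive. Otherwise the last nonzero $\lambda_p$, having mean zero, would be negative with positive probability, and so would $L(y,g)$ for large $g$.

**Potential.** For a power series $\zeta(q)=\sum_{p\ge1}\zeta_pq^p$ with nonnegative summable coefficients, let
$$
R(q)=-q-\log(1-q),\qquad \iota(\zeta)=\min_{0\le q<1}\{\zeta(1)-\zeta(q)+R(q)\}.\tag{2.1}
$$
We denote the minimizer for $\zeta=\Delta\xi_P$ by $q_P^*(\Delta)$ when it is unique. Since $\Delta\mapsto\iota(\Delta\xi_P)$ is concave and $\xi_P$ is strictly increasing, uniqueness fails for at most countably many $\Delta$.

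**Overlap.** The optimal overlap for the class $w$ is
$$
\mathsf{OL}_w=\sup_{\hat x_1,\dots,\hat x_\ell}\ \mathbb E\max_{\pi}\frac1{|J_w|}\sum_{j\in J_w}|\langle\hat x_{\pi(j)},x_j\rangle| .
$$
Here the $\hat x_k$ are unit vectors depending on $\mathcal D$, and $\pi$ ranges over the permutations of $[\ell]$.

## 3. Main results

**Theorem 3.1 (Master theorem).** *Let (A1)–(A6) hold. Then*
$$
\lim_{d\to\infty}\frac{2}{\ell d}\,I(X;\mathcal D)=\sum_w\nu_w\,\iota(\delta_w\xi_P).\tag{3.1}
$$
*If the minimizer $q_P^*(\delta_w)$ is unique for every $w$, then*
$$
\lim_{d\to\infty}\mathsf{OL}_w=\sqrt{q_P^*(\delta_w)}\quad\text{for every }w,\tag{3.2}
$$
*and a single estimator attains all these limits.*

The proof is given in Appendices A–C. The upper bound in (3.2) remains valid if the estimator outputs polynomially many vectors and each signal is compared with the best of them.

**Corollary 3.2 (Information-theoretic threshold).** *Let (A1)–(A6) hold, and define*
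$$
\delta_P^{\rm IT}=\inf_{0<q<1}\frac{-q-\log(1-q)}{\xi_P(q)} .
$$
*Then $1/(2\chi^2)\le\delta_P^{\rm IT}<\infty$. If $\delta_w<\delta_P^{\rm IT}$, then $\mathsf{OL}_w\to0$. If $\delta_w>\delta_P^{\rm IT}$, then $\liminf\mathsf{OL}_w>0$.*

**Remark (A staircase of thresholds).** The moment tensor of order $p$ has at most $d^p$ entries, and there are about $\ell d$ unknowns. Orders with $d^p\ll\ell d$ drop out of the formula. Thus, for $\ell=d^\kappa$ with non-integer $\kappa>0$, the threshold is $\delta^{\rm IT}_{\lfloor\kappa\rfloor+2}$, a step function of $\kappa$.

**Remark (Fixed number of signals).** The case $P=2$ allows $\ell$ to diverge arbitrarily slowly. The results therefore also describe the proportional regime of [25], when $d\to\infty$ is followed by $\ell\to\infty$.

### 3.1 Efficient estimator

The spectral constant of [25] is $\delta^{\rm spec}=1/(2c_2)$. For $\Delta>\delta^{\rm spec}$, let
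$$
q^{\rm alg}(\Delta)=\inf\Big\{q\in(0,1):\ \Delta\xi_2'(q)\le\frac q{1-q}\Big\},\qquad\inf\emptyset=1,
$$
and set $q^{\rm alg}(\Delta)=0$ otherwise. Since $R'(q)=q/(1-q)$, this is where the potential in (2.1) first stops decreasing.

**Theorem 3.3 (Efficient recovery).** *Let (A1)–(A4) hold. Suppose that $c_2>0$, that $c_p>0$ for some $p\ge3$, and that $\ell=o(d^{1/p})$. For every $\varepsilon>0$, there is a randomized polynomial-time algorithm whose output satisfies, with probability tending to one and for some permutation $\pi$,*
$$
|\langle\hat x_{\pi(j)},x_j\rangle|\ge\sqrt{q^{\rm alg}(\delta_{w_j})}-\varepsilon\qquad\text{for all }j\in[\ell].
$$

Here $\chi^2$ may be infinite. Running time is counted in real arithmetic, with unit-cost evaluation of finitely many fixed scalar functions. The algorithm and its analysis are in Appendices D–F.

**Corollary 3.4 (When there is no gap).** *Let (A6) hold and $c_2>0$. Then $\delta_2^{\rm IT}\le\delta^{\rm spec}$, with equality if and only if $\xi_2\le2c_2R$ on $(0,1)$. The inequality is strict if $3c_3>2c_2$. If $(pc_p)_{p\ge2}$ is nonincreasing, then the thresholds coincide and $q^{\rm alg}(\Delta)=q_2^*(\Delta)$ for every $\Delta>0$.*

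### 3.2 Mixed linear regression

Let $Y=G+\sigma G'$ with $G'$ an independent standard Gaussian, and put $\rho=1/(1+\sigma^2)$. Then $c_p=\rho^p$, so that
$$
\xi_P(q)=\frac{(\rho q)^P}{1-\rho q},\qquad\delta^{\rm spec}=\frac{(1+\sigma^2)^2}2 .
$$

**Corollary 3.5.** *Let $\sigma>0$. Then $\delta_2^{\rm IT}=\delta^{\rm spec}$ if and only if $\sigma^2\ge1/2$. In that case, under (A1)–(A4) with $\ell=o(d^{1/3})$, the optimal overlaps are attained up to any $\varepsilon>0$ in polynomial time, for every $\delta$.*

**Proposition 3.6 (Exact recovery).** *Let (A1)–(A4) hold with $\sigma=0$, equal weights, $\delta>1/2$, and $\log d\ll\ell\ll d^{1/3}$. A polynomial-time algorithm outputs the set $\{x_1,\dots,x_\ell\}$ with probability tending to one.*

The corollaries and Proposition 3.6 are proved in Appendix G.

## 4. Proof outline

**Mutual information.** Each sample carries information of order $1/\ell$. To leading order, this information depends only on the errors made in estimating the tensors
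$$
S_p=\sum_jw_jx_j^{\otimes p}.
$$
A Gaussian observation of these tensors carries the same amount, so the data can be replaced by a multi-spiked tensor model. In that model, revealing the other signals gives an upper bound on the information. Ignoring them gives a matching lower bound, because their interference is never larger than the effect of a single spike.

**Overlaps.** Weak side information breaks the permutation symmetry and yields posterior means $m_j$ with the predicted accuracy. We show that $\sum_jw_jm_j^{\otimes p}$ is essentially determined by the data alone. For large $p$, this tensor determines the $m_j$ up to order and sign. The side information can therefore be simulated.

**Algorithm.** An outlier eigenspace contains a vector correlated with each signal. This space has dimension at most $\ell$, so $o(n)$ held-out samples suffice to find those vectors by tensor decomposition. AMP then refines them, reusing the main sample.

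## 5. Discussion

**Computational hardness.** We do not prove that recovery is hard between $\delta_2^{\rm IT}$ and $\delta^{\rm spec}$. In the range of Theorem 3.3 and under (A6), our results show that any gap in the threshold is confined to this interval. Noiseless regression has $\chi^2=\infty$ and behaves differently. With equal weights, exhaustive search succeeds from $(1+\varepsilon)\ell d$ samples, a factor of order $\ell$ below Proposition 3.6.

**Other growth regimes.** Bounded $\ell$ and the boundary cases $\ell\asymp d^{P-1}$ are not covered. The restriction $\ell=o(d^{1/p})$ in Theorem 3.3 is dictated by the tensor step and is unlikely to be optimal.

---

**Organization of the appendices.** Appendices A–C prove Theorem 3.1, Appendices D–F prove Theorem 3.3, and Appendix G derives the consequences. Standard concentration and net arguments can be found in [19]. We use the I-MMSE identities [12]: given any side information, the function $t\mapsto I(S;\sqrt tS+W)$, with $W$ standard Gaussian, has derivative $\frac12\mathrm{mmse}$. The derivative of the mmse is $-\mathbb E|\mathrm{Cov}|^2$, where $\mathrm{Cov}$ is the posterior covariance of $S$.

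## A. Reduction to a Gaussian tensor model

In Appendices A–C, each $W$ is an independent tensor with i.i.d. standard Gaussian entries. Introduce the additional observations
$$
T^+=\sqrt{dt}\,S_r+W^+,\qquad V_j=\sqrt{d\,s_{w_j}}\;x_j+W_j\quad(j\in[\ell]).
$$

**Proposition A.1.** *For every integer $r\ge P$ and all $t,s_w\ge0$,*
$$
\frac2{\ell d}I(X;\mathcal D,T^+,V)\to\sum_w\nu_w\,\iota\big(\delta_w\xi_P+tw^2q^r+s_wq\big).
$$

Taking $t=s_w=0$ gives (3.1). The proof rests on the following comparison.

**Lemma A.2.** *Let $z$ be either one sample of (1.1) or the Gaussian observation $(\sqrt{c_p}\,S_p/\ell+W_p)_{p\ge1}$. Uniformly over data $\mathcal F$ that are conditionally independent of $z$ given $X$,*
$$
I(X;z\mid\mathcal F)=\frac1{2\ell^2}\sum_{p\ge1}c_p\,\mathrm{mmse}(S_p\mid\mathcal F)+o(1/\ell).\tag{A.1}
$$

*Proof.* In the Gaussian case, $\theta=(\sqrt{c_p}S_p/\ell)_p$ is a sum of $\ell$ independent vectors of norm $O(1/\ell)$. Thus $\mathbb E|\mathrm{Cov}|^2\le\mathbb E|\theta-\mathbb E\theta|^4=O(\ell^{-2})$ under any conditioning, and the I-MMSE identities give (A.1).

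Now let $z=(a,y)$, and let $\mathbb P_0$ be the product of the laws of $a$ and $Y$. Relative to $\mathbb P_0$, the density of $z$ given $X$ is $f_X=\sum_j\alpha_jL(y,\langle a,x_j\rangle)$. Put
$$
f_{\mathcal F}=\mathbb E[f_X\mid\mathcal F],\quad\bar f=\mathbb Ef_X,\quad\Delta_X=f_X-\bar f,\quad\Delta_{\mathcal F}=f_{\mathcal F}-\bar f .
$$
Below, $\mathbb E_0$ averages over $z\sim\mathbb P_0$ and, independently, over $(X,\mathcal F)$. Hermite orthogonality gives
$$
\mathbb E_0[\Delta_X^2-\Delta_{\mathcal F}^2]=\ell^{-2}\sum_pc_p\,\mathrm{mmse}(S_p\mid\mathcal F),\qquad\mathbb E_0(\bar f-1)^2\le\chi^2/d.\tag{A.2}
$$
Moreover, $I(X;z\mid\mathcal F)=\mathbb E_0[f_X\log f_X-f_{\mathcal F}\log f_{\mathcal F}]$.

Consider the set $B=\{\bar f<1/2\}$. If $||a|^2-d|\le d^{0.6}$, the density of $\langle a,x_1\rangle$ given $a$ is at least $0.9$ times the Gaussian density on $[-d^{0.1},d^{0.1}]$. Then $\bar f\ge0.9\,\mathbb P(|G|\le d^{0.1}\mid Y=y)$, so Markov's inequality gives $\mathbb P_0(B)\le Ce^{-cd^{0.2}}$. Since $|u\log u|\le C(1+u^{3/2})$ and $\mathbb E_0f_X^2\le C$, the set $B$ contributes $O(\mathbb P_0(B)^{1/4})=o(1/\ell)$ to the information.

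Outside $B$, expand $u\log u$ around $\bar f$. For fixed $z$, the linear terms have mean zero. For $\Delta\in\{\Delta_X,\Delta_{\mathcal F}\}$, the remaining term differs from $\Delta^2/2$ by at most
$$
C\,\omega(\Delta)+C\Delta^2\min(|\bar f-1|,1),\tag{A.3}
$$
where $\omega$ is a convex function comparable to $\min(|\Delta|^3,\Delta^2)$. On $B$, the expression (A.3) also bounds $\Delta^2/2$. By Jensen's inequality, it suffices to bound its mean for $\Delta=\Delta_X$.

Splitting $L$ at a height $K$ gives $\Delta_X=\Delta'+\Delta''$. Given $z$, both parts are sums of independent centered terms. Hence
$$
\mathbb E_0\Delta'^4\le CK^4/\ell^2,\qquad\mathbb E_0\Delta''^2\le\varepsilon_K/\ell,\qquad\varepsilon_K\to0\text{ as }K\to\infty .
$$
By (A.2), the mean of (A.3) is at most $C_K(\ell^{-3/2}+\ell^{-1}d^{-1/2})+C\varepsilon_K/\ell$. Letting $K\to\infty$ after $d$ finishes the proof. ∎

*Proof of Proposition A.1.* Replace the samples by Gaussian observations one at a time. By the chain rule and Lemma A.2, the total change in information is $n\cdot o(1/\ell)=o(\ell d)$. The $n$ Gaussian observations are equivalent to $(\sqrt{nc_p}\,S_p/\ell+W_p)_p$. Lemma B.2 below now applies. ∎

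## B. Mutual information of the Gaussian model

By I-MMSE, the normalized informations in this section are Lipschitz in the $\ell^1$-norm of $(\zeta_p)$, uniformly in $d$. The same holds for $\iota$. We may therefore take $\zeta$ to be a fixed polynomial.

**Lemma B.1 (One spike).** *For $x$ uniform on the sphere, let $\mathsf i(\zeta)=\frac2dI\big(x;(\sqrt{d\zeta_p}\,x^{\otimes p}+W_p)_p\big)$. Then $\mathsf i(\zeta)\to\iota(\zeta)$.*

*Proof.* Let $x'$ be a posterior sample and $\varrho=\langle x,x'\rangle$. Then $\partial\mathsf i/\partial\zeta_p=1-\mathbb E\varrho^p$. We also use the classical limit $\mathsf i(rq)\to\log(1+r)$ for the Gaussian channel with spherical input.

*Concentration of $\varrho$.* Add the observation $s\sqrt d\,x+B_s$, where $B$ is a Brownian motion, so that $\zeta$ becomes $\zeta+sq$. We claim that, uniformly over bounded $\zeta(1)$,
$$
\int_0^C\mathrm{Var}(\varrho)\,ds\to0.\tag{B.1}
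$$
Let $m_s$ and $\Sigma_s$ be the posterior mean and covariance, and let $Q(s)=\mathbb E\varrho=\mathbb E|m_s|^2\in[0,1]$. Given the observations, $\varrho$ has mean $|m_s|^2$ and variance at most $3|\Sigma_s|$. Since $Q'=d\,\mathbb E|\Sigma_s|^2$, the conditional variance contributes $O(d^{-1/2})$ to (B.1).

Let $\Lambda_s$ be the log-likelihood ratio against pure noise. Its law given $x$ does not depend on $x$, so the Gaussian Poincaré inequality gives $\mathrm{Var}\,\Lambda_s\le Cd$. By Girsanov's formula, $\Lambda_s-\frac d2\int_0^s|m_u|^2du$ is a martingale with quadratic variation at most $ds$. Therefore $\eta^{-1}\int_s^{s+\eta}|m_u|^2du$ has variance at most $C/(\eta^2d)$. For $u\in[s,s+\eta]$ we have $\mathbb E|m_u-m_s|^2\le Q(s+\eta)-Q(s)$. Consequently,
$$
\int_0^C\mathrm{Var}|m_s|^2ds\le C\eta+C/(\eta^2d),
$$
which proves (B.1).

*Interpolation.* Consider the path $(1-t)\zeta+r(t)q$, with $r(0)=s\in[0,\eta]$ and $\dot r\ge0$ bounded. Let $Q=Q(t,r(t))$ be the mean overlap along it. If $r(t)$ increases in $s$ at rate at least one, (B.1) yields
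$$
\mathsf i(\zeta)=\frac1\eta\int_0^\eta\Big[\log(1+r(1))+\int_0^1\big(\zeta(1)-\zeta(Q)-\dot r(1-Q)\big)dt\Big]ds+O(\eta)+o(1).
$$

First take $\dot r\equiv\zeta'(q)$ for a fixed $q$. Use the convexity of $\zeta$ on $[0,1]$ and the inequality $\log(1+r)-r(1-q)\le R(q)$. The bracket is then at most $\zeta(1)-\zeta(q)+R(q)+O(\eta)$.

Next let $r$ solve $\dot r=\zeta'(Q(t,r))$. The right side is Lipschitz and nondecreasing in $r$, so this choice is admissible. Put $q=\dot r/(1+\dot r)$. Concavity of the logarithm gives
$$
\log(1+r(1))\ge\int_0^1\log(1+\dot r)\,dt=\int_0^1[R(q)+\dot r(1-q)]\,dt .
$$
Since $\zeta(Q)+\zeta'(Q)(q-Q)\le\zeta(q)$, the bracket is at least $\iota(\zeta)$. Let $\eta\to0$. ∎

**Lemma B.2 (Decoupling).** *Let $T_p=\sqrt{d\zeta_p}\,S_p+W_p$ and $\zeta^{\ge P}=\sum_{p\ge P}\zeta_pq^p$. Under (A5),*
$$
\frac2{\ell d}I(X;T,V)\to\sum_w\nu_w\,\iota(w^2\zeta^{\ge P}+s_wq).
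$$

*Proof. Upper bound.* The tensors of order below $P$ have $N\le Pd^{P-1}=o(\ell d)$ entries, and their signal has total variance $O(\ell d)$. They carry information at most $\frac N2\log(1+C\ell d/N)=o(\ell d)$. For the other observations, independence of the signals gives
$$
I(X;T_{\ge P},V)\le\sum_jI\big(x_j;T_{\ge P},V\mid(x_k)_{k\ne j}\big).
$$
Lemma B.1 applies to each term.

*Lower bound.* Order the weights decreasingly and expand the information by the chain rule. In the $j$-th term, subtract the known signals $x_1,\dots,x_{j-1}$ from the tensors, and keep only $T_{\ge P}$ and $V_j$. Write
$$
\vartheta=w_j^2\zeta^{\ge P},\qquad s=s_{w_j},\qquad\vartheta_s=\vartheta+sq,\qquad\beta_k=w_k/w_j\le1\quad(k>j).
$$
Up to a constant, the log-likelihood that ignores $x_{j+1},\dots,x_\ell$ is $d\,\Phi(u)+N(u)$. Here $N$ is a centered Gaussian field independent of $X$, with covariance $d\,\vartheta_s(\langle u,u'\rangle)$, and
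$$
\Phi(u)=\vartheta_s(t_j)+\sum_{k>j}\beta_k[\vartheta(t_k)-\mathbb E\vartheta(t_k)],\qquad t_k=\langle x_k,u\rangle .
$$
By the Donsker–Varadhan inequality, the $j$-th term is at least
$$
d\,\vartheta_s(1)-\mathbb E\log\int e^{d\Phi(u)+N(u)}du,\tag{B.2}
$$
where $du$ is the uniform measure. If $\Phi(u)$ is replaced by $\vartheta_s(\langle v,u\rangle)$ for a unit vector $v$, then (B.2) equals $\frac d2\mathsf i(\vartheta_s)$.

We claim that, for fixed $\varepsilon>0$ and with probability $1-o(1/\ell)$, there is a set $\mathcal N(X)$ of $e^{o(d)}$ unit vectors such that
$$
\Phi(u)\le\max_{v\in\mathcal N}\vartheta_s(\langle v,u\rangle)+C\varepsilon\qquad\text{for all }u.\tag{B.3}
$$
Given this, the logarithm in (B.2) is at most $C\varepsilon d+o(d)$ plus the maximum of $|\mathcal N|$ single-spike log-integrals. These have equal means and are $O(\sqrt d)$-Lipschitz functions of the noise. Their expected maximum therefore exceeds their mean by $o(d)$. The exceptional event costs $O(\ell d)\cdot o(1/\ell)$. So (B.2) is at least $\frac d2\mathsf i(\vartheta_s)-C\varepsilon d-o(d)$, uniformly in $j$, as required.

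*Proof of (B.3).* It suffices to find a family of $e^{o(d)}$ sets $J\ni j$, with $|J|=o(d)$ and $\|X_J\|\le1+o(1)$, such that every $u$ satisfies
$$
\Phi(u)\le st_j+\sum_{k\in J}\vartheta(|t_k|)+C\varepsilon\tag{B.4}
$$
for some $J$ in the family. Indeed, $\vartheta$ has no terms of degree below two, so the first two terms on the right are at most $\vartheta_s(|X_J^\top u|)$. We can then take for $\mathcal N$ the union of $\varepsilon$-nets of the unit spheres in the spans of the $X_J$.

For $P=2$, take $J=[\ell]$ and use $\mathbb E\vartheta(t_k)\ge0$.

For $P\ge3$, let $\eta=\log^{-3}d$ and $J=\{j\}\cup\{k:|t_k|>\eta\}$. With probability $1-o(1/\ell)$, all inner products between distinct signals are at most $d^{-1/3}$ in absolute value. Every set of at most $3/\eta^2$ signals then has Gram matrix $I+o(1)$, which forces $|J|\le1+2/\eta^2$.

Let $f(t)$ be $\vartheta$ evaluated at $t$ clipped to $[-\eta,\eta]$. Then $|J|\sup|f|=O(\eta)$ and $\ell\,|\mathbb Ef-\mathbb E\vartheta|=o(1)$. It remains to bound $\sum_k\beta_k(f(t_k)-\mathbb Ef)$ uniformly in $u$.

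Put $K=\log^2d$. Since $|f(t)|\le C\min(|t|^P,\eta t^2)$, we have $Kd|f(t)|\le dt^2/4$ for large $d$. As $\sqrt d\,t_k$ is sub-Gaussian with parameter one,
$$
\log\mathbb E\,e^{Kd\beta_k(f(t_k)-\mathbb Ef)}\le CK^2d^{2-P}.
$$
For fixed $u$, the sum thus exceeds $\varepsilon$ with probability at most
$$
\exp(-\varepsilon Kd+CK^2\ell d^{2-P})\le e^{-\varepsilon Kd/2},
$$
by (A5). A union bound over a $1/(\ell d)$-net, of size $e^{O(d\log d)}$, gives (B.4). ∎

## C. Optimal overlaps

We prove (3.2). Write $q_j=q_P^*(\delta_{w_j})$. Fix $r=2P$ and an integer $p>2r$ with $c_p>0$.

**Step 1: derivatives.** The information in Proposition A.1 is concave in $n$, in $t$ and in each $s_w$. Its derivatives are therefore asymptotically bounded by the one-sided derivatives of the limit. The latter are given by the envelope theorem.

Differentiating at $t=0$ shows that, for every fixed $k\ge P$,
$$
\mathrm{mmse}(S_k\mid\mathcal D)\ge\sum_jw_j^2(1-q_j^k)-o(\ell).
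$$
Differentiating in $n$ and using (A.1) gives
$$
\sum_{k\ge1}c_k\,\mathrm{mmse}(S_k\mid\mathcal D)=\sum_{k\ge P}c_k\sum_jw_j^2(1-q_j^k)+o(\ell).
$$
By Fatou's lemma, the preceding inequality is an asymptotic equality whenever $c_k>0$. In particular, this holds for $k=p$.

Now let $\mathcal F=(\mathcal D,V)$ with all $s_w=s>0$, and let $m_j=\mathbb E[x_j\mid\mathcal F]$. As $s\to0$, the minimizers of the perturbed potentials converge to the $q_j$. We can thus choose $s=s_d\to0$ slowly enough that $s\ge d^{-1/2}$ and
$$
\mathrm{mmse}(S_k\mid\mathcal F)\ge\sum_jw_j^2(1-q_j^k)-o(\ell)\quad(k=r,p),\qquad\sum_{j\in J_w}(\mathbb E|m_j|^2-q_j)=o(\ell).\tag{C.1}
$$
By Pythagoras,
$$
\mathbb E\big|\mathbb E[S_p\mid\mathcal F]-\mathbb E[S_p\mid\mathcal D]\big|^2=o(\ell).\tag{C.2}
$$

**Step 2: upper bound.** Given polynomially many unit vectors $\hat x_k(\mathcal D)$, let $\hat u_j$ maximize $\langle V_j,\cdot\rangle$ among the $\pm\hat x_k$. The noise $W_j$ is independent of $\mathcal D$, so
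$$
\mathbb E\max_k|\langle\hat x_k,x_j\rangle|\le\mathbb E\langle\hat u_j,x_j\rangle+C\sqrt{\frac{\log d}{sd}}\le\mathbb E|m_j|+o(1).
$$
Averaging over $J_w$ and using (C.1) gives the upper bound.

**Step 3: structure of the posterior.** Let $X'$ be a posterior sample given $\mathcal F$, and put $Q_{jk}=\langle x_j,x_k'\rangle$. By (A5), $\mathbb E|S_r|^2=\sum_jw_j^2+o(\ell)$. Hence (C.1) implies
$$
\sum_jw_j^2\,\mathbb E\big[Q_{jj}^r-q_j^r-rq_j^{r-1}(Q_{jj}-q_j)\big]+\sum_{j\ne k}w_jw_k\,\mathbb EQ_{jk}^r\le o(\ell).
$$
Since $r$ is even, all terms are nonnegative, and strict convexity gives
$$
\sum_j\mathbb E|Q_{jj}-q_j|+\sum_{j\ne k}\mathbb EQ_{jk}^r=o(\ell).\tag{C.3}
$$
By conditional Jensen, (C.3) also holds with $Q_{jk}$ replaced by $\langle x_j,m_k\rangle$ or by $\langle m_j,m_k\rangle$. Expanding the square therefore shows that
$$
\mathbb E\Big|\mathbb E[S_p\mid\mathcal F]-\sum_jw_jm_j^{\otimes p}\Big|^2=o(\ell).\tag{C.4}
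$$

Let $\eta\to0$ sufficiently slowly, and define
$$
J=\Big\{j:\ q_j>0,\ \ \big||m_j|^2-q_j\big|\le\eta,\ \ \sum_{k\ne j}\langle m_j,m_k\rangle^r\le\eta\Big\}.
$$
In expectation, $J$ misses $o(\ell)$ of the indices with $q_j>0$. Put
$$
e_j=m_j/|m_j|,\qquad b_j=w_jq_j^{p/2},\qquad M=\sum_{j\in J}b_je_j^{\otimes p}.
$$
By (C.2)–(C.4),
$$
\mathbb E|M-\mathbb E[S_p\mid\mathcal D]|^2=o(\ell),\qquad\mathbb E|M|^2=\sum_jb_j^2+o(\ell).\tag{C.5}
$$

**Step 4: simulating the side information.** The estimator draws $V'$ from the conditional law of $V$ given $\mathcal D$. It builds $J'$, $e_k'$ and $M'$ from $(\mathcal D,V')$, and outputs the $e_k'$, padded arbitrarily.

Let $B_{jk}=\langle e_j,e_k'\rangle$. Applying (C.5) to both $M$ and $M'$ gives
$$
\mathbb E\sum_{j\in J,\,k\in J'}b_jb_kB_{jk}^p=\sum_jb_j^2+o(\ell).
$$
The Gram matrices of $(e_j^{\otimes r})_{j\in J}$ and $(e_k'^{\otimes r})_{k\in J'}$ have norm $1+O(\eta)$. Every row sum and column sum of $(B_{jk}^{2r})$ is therefore at most $1+O(\eta)$. Using $2b_jb_k\le b_j^2+b_k^2$ and $p>2r$, the double sum above is at most
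$$
\frac{1+O(\eta)}2\Big(\sum_{j\in J}b_j^2\max_k|B_{jk}|+\sum_kb_k^2\Big).
$$
It follows that $\mathbb E\sum_{j\in J}(1-\max_k|B_{jk}|)=o(\ell)$.

Thus all but $o(\ell)$ of the $e_j$ have a partner $e_k'=\pm e_j+o(1)$. The bound on the column sums shows that the partners are distinct. Finally, (C.3) gives $\langle e_j,x_j\rangle=\sqrt{q_j}+o(1)$ for all but $o(\ell)$ indices of $J$. This proves the lower bound and completes the proof of Theorem 3.1. ∎

## D. Outliers via random matrix theory

In Appendices D–F we work under the hypotheses of Theorem 3.3. We condition on $X$ and assume $\|X^\top X-I\|=o(1)$, which holds with probability tending to one. The expectation $\mathbb E_0$ takes $y$ independent of $a$.

**Lemma D.1.** *Consider samples of (1.1) in a space of dimension $\ell+O(1)$ containing the signals. Suppose that $|\varphi(y,s)|+|\nabla_s\varphi(y,s)|\le C(1+|s|^2)$ for $s\in\mathbb R^3$. Write $\varphi_i=\varphi(y_i,(\langle a_i,u_k\rangle)_{k\le3})$. With probability $1-o(1/\ell)$, uniformly over unit vectors $u_1,u_2,u_3$,*
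$$
\frac1n\sum_i\varphi_i=\mathbb E\varphi_1+o(\sqrt{d/n}),\qquad\mathbb E\varphi_1=\mathbb E_0\varphi_1+o(1).
$$

*Proof.* Bernstein's inequality on an $n^{-C}$-net gives the error $O(\sqrt{\ell\log n/n})$, and $\ell\log n=o(d)$. For the second statement, condition on the label $j$ and resample the coordinate $\langle a,x_j\rangle$. This makes $a$ independent of $y$ and changes the mean by $O(\sum_k|\langle x_j,u_k\rangle|)$. The average of this error over $j$ is $O(\ell^{-1/2})$. ∎

**Lemma D.2.** *Let $t_i$ be bounded numbers with $n^{-1}\sum_it_i^2\to1$, let $b_i\sim\mathcal N(0,I_d)$ be independent, and let $n/d\to\infty$. Set $H=(nd)^{-1/2}\sum_it_i(b_ib_i^\top-I)$. In probability, the spectral distribution of $H$ tends to the semicircle law on $[-2,2]$, and $\lambda_{\max}(H)\le2+o(1)$.*

*Proof.* Replace the summands, one at a time, by Gaussian matrices with the same covariance. Their sum is a GOE matrix with limiting edges $\pm2$.

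For $d^{-1}\mathrm{tr}(z-H)^{-1}$ with nonreal $z$, the third-order error for a summand $\Delta$ is at most $C\,\mathbb E\,\mathrm{tr}|\Delta|^3/d$. These errors sum to $O(\sqrt{d/n})$. The Efron–Stein inequality bounds the variance by $O(1/d)$. This proves the semicircle law.

For the edge, use $F(H)=(\beta d)^{-1}\log\int e^{\beta d\langle u,Hu\rangle}du$ with $\beta$ fixed. A summand adds $\epsilon X_u$ to the exponent, where $\epsilon=\beta\sqrt{d/n}\to0$. The variables $X_u$ are uniformly sub-exponential and independent of the Gibbs average $\langle\cdot\rangle$ defined by the other summands. The third derivative of $\log\langle e^{tX_u}\rangle$ on $[0,\epsilon]$ is at most
$$
8\,\langle|X_u|^3e^{\epsilon|X_u|}\rangle\langle e^{\epsilon|X_u|}\rangle,
$$
which has bounded expectation. The total replacement error is thus $O(n\epsilon^3/(\beta d))=o(1)$, so $\mathbb EF(H)\le2+o(1)$. Again $\mathrm{Var}\,F=O(1/d)$.

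Integrating over a cap of radius $\eta$ gives $\lambda_{\max}(H)\le F(H)+2\eta\|H\|+\beta^{-1}\log(C/\eta)$. A net argument gives $\|H\|=O(1)$. Let $\beta\to\infty$ and then $\eta\to0$. ∎

Choose a bounded function $\mathcal T$ with $\mathbb E\mathcal T(Y)^2=1$ such that $\tau=\mathbb E[\mathcal T(Y)(G^2-1)]$ is close to its supremum $\sqrt{2c_2}$. Then $\theta_w=\tau\sqrt{\delta_w}$ exceeds one exactly when $\delta_w>\delta^{\rm spec}$. Define
$$
D=\frac1{\sqrt{nd}}\sum_i\mathcal T(y_i)(a_ia_i^\top-I).
$$

**Lemma D.3.** *The following holds with probability tending to one. For each $w$ with $\theta_w>1$, exactly $|J_w|$ eigenvalues of $D$ converge to $\theta_w+1/\theta_w$. All remaining eigenvalues are at most $2+o(1)$. The projector $\Pi_w$ onto this cluster satisfies*
$$
\big\|X^\top\Pi_wX-(1-\theta_w^{-2})\,\mathrm{diag}(\mathbf 1_{J_w})\big\|=o(1).
$$

*Proof.* Let $U=X(X^\top X)^{-1/2}$, and complete it to an orthonormal basis $[U,U_\perp]$. Let $A$ be the design matrix, $T=\mathrm{diag}(\mathcal T(y_i))$ and $\Theta=\mathrm{diag}(\theta_{w_j})$. By Lemma D.1, in operator norm,
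$$
U^\top DU=\Theta+o(1),\qquad(TAU)^\top(TAU)/n=I+o(1).
$$
Condition on $y$ and $AU$, so that $A_\perp=AU_\perp$ is standard Gaussian. Let $O$ be the symmetric orthonormalization of $TAU$, and put $\Gamma=A_\perp^\top O$. Then $U_\perp^\top DU=\Gamma/\sqrt d+o(1)$.

Resampling $O^\top A_\perp$ changes $U_\perp^\top DU_\perp$ by $O(d/\sqrt{nd})=o(1)$. The result is a matrix $H$ as in Lemma D.2, independent of $\Gamma$. Let $\mathsf g$ be the Stieltjes transform of the semicircle law, so that $z=\mathsf g(z)+1/\mathsf g(z)$. The Hanson–Wright inequality and a net in $\mathbb R^\ell$ give
$$
\Gamma^\top(z-H)^{-1}\Gamma/d=\mathsf g(z)I+o(1),
$$
locally uniformly on $\mathrm{Re}\,z>2$.

The Schur complement $(U^\top(z-D)^{-1}U)^{-1}$ therefore equals $\mathsf g(z)^{-1}I-\Theta+o(1)$. For real $z>2$, its negative eigenvalues count the eigenvalues of $D$ above $z$, which locates the clusters. Finally, $(\mathsf g(z)^{-1}-\theta)^{-1}$ has residue $1-\theta^{-2}$ at $z=\theta+1/\theta$. A contour integral gives the projector. ∎

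## E. State evolution for AMP

Let $\mathcal G$ be the class of functions $g(y,s)$ whose first three derivatives in $s$ are uniformly bounded, and which satisfy $\mathbb Eg(y,G)=0$ for each $y$ and $\mathbb E_0g^2=1$. Primes denote derivatives in $s$. For a unit vector $u$, define
$$
\Psi_g(u)=\frac1{\sqrt{nd}}\sum_i\big[a_i\,g(y_i,\langle a_i,u\rangle)-u\,g'(y_i,\langle a_i,u\rangle)\big].
$$
Let $G_m=mG+\sqrt{1-m^2}\,G'$, with $G'$ a standard Gaussian independent of $(G,Y)$. Stein's lemma gives
$$
\mathbb E\Psi_g(u)=\sqrt{\frac nd}\sum_k\alpha_k\,\mu_g(\langle x_k,u\rangle)\,x_k,\qquad\mu_g(m)=\mathbb E[G\,g(Y,G_m)-m\,g'(Y,G_m)].\tag{E.1}
$$
We have $\mu_g(0)=0$. Also, $\mu_g$ is Lipschitz, because $\frac d{dm}\mathbb E[f(G_m)\mid G]=\mathbb E[Gf'(G_m)-mf''(G_m)\mid G]$.

For $g_t\in\mathcal G$, consider the iteration
$$
v^{t+1}=\Psi_{g_t}(u^t)-\kappa_t\mathsf b_tu^{t-1},\qquad\kappa_{t+1}=1/|v^{t+1}|,\qquad u^{t+1}=\kappa_{t+1}v^{t+1}.\tag{E.2}
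$$
Here $\mathsf b_t=\mathbb E_0[g_t'(y,\langle a,u^t\rangle)\,g_{t-1}'(y,\langle a,u^{t-1}\rangle)]$, with the iterates held fixed. It is a continuous function of $\langle u^t,u^{t-1}\rangle$.

**Lemma E.1.** *Let $j\in J_w$, and start (E.2) from $u^0=m_0x_j$ with $m_0=\pm1$ and $\kappa_0=0$. Define*
$$
\mu_t=\sqrt{\delta_w}\,\mu_{g_t}(m_t),\qquad m_{t+1}=\mu_t/\sqrt{1+\mu_t^2}.
$$
*For each fixed $t$, with probability $1-o(1/\ell)$, we have $v^{t+1}=\mu_tx_j+z^t+o(1)$. The vectors $z^t$ satisfy $|X^\top z^t|=o(1)$ and*
$$
\langle z^t,z^s\rangle=\mathbb E_0[g_t(y,\langle a,u^t\rangle)\,g_s(y,\langle a,u^s\rangle)]+o(1)\qquad(s\le t).
$$

*Proof.* We use induction on $t$. All bounds hold with probability $1-o(1/\ell)$.

*Conditioning.* Let $\gamma^t=g_t(y,Au^t)\in\mathbb R^n$ and $E_0=\mathrm{span}\,X$. Successively choose orthonormal vectors $e^1,e^2,\dots\perp E_0$ and $f^0,f^1,\dots$ so that
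$$
u^t\in E_t:=E_0+\mathrm{span}(e^1,\dots,e^t),\qquad\gamma^t\in\mathrm{span}(f^0,\dots,f^t).
$$
Reveal $y$ and $A\Pi_{E_0}$, and then $A^\top f^0,Ae^1,A^\top f^1,\dots$ in this order. Gaussian conditioning yields standard Gaussian vectors $\phi^t\in\mathbb R^n$ and $\psi^t\in\mathbb R^d$, each independent of everything revealed before it, such that
$$
\Pi_{E_t}^\perp A^\top f^t=\Pi_{E_t}^\perp\psi^t,\qquad Ae^t=\phi^t+\sum_{s<t}f^s\big(\langle\psi^s,e^t\rangle-\langle f^s,\phi^t\rangle\big).
$$
Let $\tilde A=A\Pi_{E_0}+\sum_{1\le s\le t}\phi^s(e^s)^\top$. In the coordinates of $E_t$, its rows $\tilde a_i$, paired with the $y_i$, are i.i.d. samples of the model. So Lemma D.1 applies to them, and $\|\tilde A\|=O(\sqrt n)$.

Both $\langle f^s,\phi^t\rangle$ for $s<t$ and $|\Pi_{E_s}\psi^s|$ are $o(\sqrt d)$. The preceding identities therefore give
$$
Au^t=\tilde Au^t+\sum_{s<t}f^s\langle\psi^s,u^t\rangle+o(\sqrt d),\qquad\frac{A^\top\gamma^t}{\sqrt{nd}}=\frac{\tilde A^\top\gamma^t}{\sqrt{nd}}+z^t+o(1),\tag{E.3}
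$$
where $z^t=(nd)^{-1/2}\sum_{s\le t}\langle f^s,\gamma^t\rangle\psi^s$. The vectors $\psi^s/\sqrt d$ are asymptotically orthonormal, and $|X^\top\psi^s|=o(\sqrt d)$. Hence $|X^\top z^t|=o(1)$ and $\langle z^t,z^s\rangle=\langle\gamma^t,\gamma^s\rangle/n+o(1)$. The covariance formula follows from (E.3) and Lemma D.1.

*The memory term.* Put $r^t=\tilde Au^t$ and $\tilde\gamma=g_{t-1}(y,r^{t-1})$. By induction, $u^t=m_tx_j+\kappa_tz^{t-1}+o(1)$. Then (E.3) becomes
$$
Au^t=r^t+\kappa_t\sqrt{d/n}\;\tilde\gamma+o(\sqrt d).
$$
For $t=0$ the middle term is absent.

Expand $g_t$ and $g_t'$ around $r^t$. The Taylor remainders have squared norm at most
$$
C\frac dn\sum_i\tilde\gamma_i^2\min\Big(1,\frac dn\tilde\gamma_i^2\Big)+o(d).
$$
This is $o(d)$: apply Lemma D.1 with $d/n$ inside the minimum replaced by an arbitrarily small constant. Errors of norm $o(\sqrt d)$ change $\Psi_{g_t}$ by $o(1)$. Writing $\tilde\Psi$ for the map built from $\tilde A$, we obtain
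$$
\Psi_{g_t}(u^t)=z^t+\tilde\Psi_{g_t}(u^t)+\frac{\kappa_t}n\sum_i\big[\tilde a_i\,g_t'(y_i,r_i^t)-u^tg_t''(y_i,r_i^t)\big]\tilde\gamma_i+o(1).
$$

By Lemma D.1, $\tilde\Psi_{g_t}(u^t)$ is within $o(1)$ of (E.1) evaluated at $u^t$. The vector $X^\top u^t$ is within $o(1)$ of $m_t$ times the $j$-th basis vector, so this equals $\mu_tx_j+o(1)$. In the last sum, Lemma D.1 lets us replace the average by $\mathbb E_0$. By Stein's lemma, the terms containing $g_t''$ cancel, and $\kappa_t\mathsf b_tu^{t-1}$ remains. This is the term subtracted in (E.2). ∎

**Lemma E.2.** *For $g\in\mathcal G$ and $\eta<1/2$,*
$$
\mathbb E\sup_{|u-u'|\le\eta}|\Psi_g(u)-\Psi_g(u')|\le C\eta\log(1/\eta),
$$
*where $u,u'$ range over the sphere. Moreover, for $0<m<1$, we have $\sup_{g\in\mathcal G}\mu_g(m)=\sqrt{\xi_2'(m^2)}$.*

*Proof.* The mean (E.1) is $O(1)$-Lipschitz. The summands of $\sqrt{nd}\,\langle v,\Psi_g(u)\rangle$ have increments of sub-exponential norm $O(|u-u'|+|v-v'|)$. Chaining with Bernstein's inequality [11] bounds the modulus of continuity of the centered part by
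$$
\frac C{\sqrt{nd}}\int_0^\eta\Big(\sqrt{nd\log(C/s)}+d\log(C/s)\Big)ds .
$$
This proves the first claim.

For the second, write $g=\sum_{k\ge1}\hat g_k(y)h_k(s)$. Use $\mathbb E[h_k(G_m)\mid G]=m^kh_k(G)$ and the Hermite recurrence to get
$$
\mu_g(m)=\sum_{k\ge1}m^k\sqrt{k+1}\;\mathbb E[\hat g_k(Y)\lambda_{k+1}(Y)].
$$
This is a bounded linear functional of $g$, with squared norm $\sum_{k\ge1}(k+1)c_{k+1}m^{2k}=\xi_2'(m^2)$. The class $\mathcal G$ is dense among the square-integrable functions with the same centering and normalization. ∎

## F. Proof of Theorem 3.3

Hold out two batches of $n_0$ samples, where $\ell^{p+2}\ll n_0\ll n$. This is possible because $\ell^p=o(d)$. Compute $D$ and $\Psi$ from the remaining samples.

Treat each class with $\theta=\theta_w>1$ separately, and output arbitrary vectors for the other classes. Write $m_\infty=\sqrt{1-\theta^{-2}}$ and $\omega_j=\Pi_wx_j/|\Pi_wx_j|$ for $j\in J_w$.

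**Step 1: finding the vectors $\omega_j$.** Choose a bounded $\varphi$ with $\mathbb E[\varphi(Y)h_p(G)]=1$. Let $H_p(b)$ be the symmetric tensor on the range of $\Pi_w$ defined by $\langle H_p(b),v^{\otimes p}\rangle=h_p(\langle b,v\rangle)$ for unit $v$. From the first batch, form
$$
\hat S=\frac\ell{n_0}\sum_i\varphi(y_i)H_p(\Pi_wa_i).
$$
Its conditional mean is $\sum_kw_k(\Pi_wx_k)^{\otimes p}$, and its mean squared error is $O(\ell^{p+2}/n_0)=o(1)$.

Contract $\hat S/(wm_\infty^p)$ with a standard Gaussian tensor $\Xi$ of order $p-2$ to obtain a matrix. Repeat this $\ell^{10}$ times independently. Let $\gamma_j=\langle\Xi,\omega_j^{\otimes(p-2)}\rangle$, and let $(o_j)$ be the symmetric orthonormalization of $(\omega_j)$. By Lemma D.3 and Gaussian tail bounds, with probability tending to one every trial gives
$$
\sum_{j\in J_w}\gamma_j\,o_jo_j^\top+o(\sqrt{\log\ell})
$$
in operator norm.

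Accept the top eigenvector when the top eigenvalue gap is at least $\sqrt{\log\ell}$. By the Davis–Kahan theorem, every accepted vector equals $\pm\omega_j+o(1)$ for some $j$.

For a given $j$, the event $\gamma_j/\sqrt{\log\ell}\in[4,5]$ has probability at least $\ell^{-9}$. Given $\gamma_j$ in this range, the other $\gamma_k$ have means $o(\sqrt{\log\ell})$ and variances at most one. They are then all below $2\sqrt{\log\ell}$ with probability at least $1/2$. Hence every $j$ is found with probability tending to one. After discarding near-duplicates up to sign, we have $\hat\omega_j=\pm\omega_j+o(1)$, uniformly in $j\in J_w$.

**Step 2: linear AMP approaches $\omega_j$.** This step is used only in the analysis. Run (E.2) from $x_j$ with $g_t(y,s)=\mathcal T(y)s$. Then $\Psi_{g_t}(u)=Du$, $\mathsf b_t=1$ and $\mu_t=\theta m_t$. As $t\to\infty$, we get $m_t\to m_\infty$, and the limits of $\kappa_t$ tend to $1/\theta$.

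By Lemma E.1, the limits $\varrho_t$ of $\langle u^t,u^{t-1}\rangle$ satisfy
$$
\varrho_{t+1}=m_{t+1}m_t+\sqrt{(1-m_{t+1}^2)(1-m_t^2)}\;\varrho_t,
$$
so $\varrho_t\to1$. Since $Du^t=u^{t+1}/\kappa_{t+1}+\kappa_tu^{t-1}$, the iterate $u^t$ is an approximate eigenvector with eigenvalue $\theta+1/\theta$. By Lemma D.3, it is close to the range of $\Pi_w$.

Both $\langle u^t,x_j\rangle$ and $|\Pi_wx_j|$ approach $m_\infty$, which forces $u^t$ to approach $\omega_j$. Thus, for all $j\in J_w$ simultaneously,
$$
|u^t-\omega_j|+|u^{t-1}-\omega_j|+|\kappa_t-1/\theta|\le\varepsilon_t+o(1),\qquad\varepsilon_t\to0.\tag{F.1}
$$
Starting from $-x_j$ gives the same statement for $-\omega_j$.

**Step 3: nonlinear AMP.** By Lemma E.2, one step of the scalar recursion can send $q=m^2$ arbitrarily close to
$$
\frac{\delta_w\xi_2'(q)}{1+\delta_w\xi_2'(q)} .
$$
This map is continuous and increasing, and it exceeds $q$ on $(0,q^{\rm alg}(\delta_w))$. We can therefore fix finitely many functions in $\mathcal G$ that take $m_\infty$ to a value $m^+\ge\sqrt{q^{\rm alg}(\delta_w)}-\varepsilon/2$. Let $m^-$ be the value to which they take $-m_\infty$.

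The algorithm runs (E.2) with these functions twice, once for each sign. The current and previous iterates are initialized to $\pm\hat\omega_j$, the previous function to $\mathcal T(y)s$, and $\kappa$ to $1/\theta$.

Compare each run with the iteration of Lemma E.1 that first takes $t$ linear steps. Their initial states are close by (F.1). They stay close by Lemma E.2, the continuity of $\mathsf b_t$, and the bound $|v|\ge1-o(1)$ along the comparison iteration. The moduli of continuity do not depend on $t$.

Let $d\to\infty$ and then $t\to\infty$. Uniformly in $j$, the two outputs $u$ have $X^\top u$ within $o(1)$ of $m^+$, respectively $m^-$, times the $j$-th basis vector.

Finally, keep the output with the larger value of
$$
\frac\ell{n_0}\sum_i\mathcal T(y_i)(\langle a_i,u\rangle^2-1)
$$
on the second batch. This statistic has mean $\tau\sum_kw_k\langle x_k,u\rangle^2$ and variance $O(\ell^2/n_0)=o(1/\ell)$. By a union bound, every retained vector has absolute overlap at least $m^+-o(1)$ with its signal. All steps take polynomial time. ∎

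## G. Proofs of the consequences

**Corollary 3.2.** The bounds on $\delta_P^{\rm IT}$ follow from $R(q)\ge q^2/2$ and $0<\xi_P(q)\le\chi^2q^2$. For $\Delta<\delta_P^{\rm IT}$, the unique minimizer is zero. For $\Delta>\delta_P^{\rm IT}$, all minimizers are positive. Since $\mathsf{OL}_w$ is nondecreasing in $n$, we may perturb $\delta$ so that (3.2) applies. ∎

**Corollary 3.4.** As $q\to0$,
$$
\frac{R(q)}{\xi_2(q)}=\frac1{2c_2}\Big(1+\Big(\frac23-\frac{c_3}{c_2}\Big)q+O(q^2)\Big).
$$
This gives the statements on $\delta_2^{\rm IT}\le\delta^{\rm spec}$. If $(pc_p)$ is nonincreasing, then
$$
\frac{(1-q)\xi_2'(q)}q=2c_2-\sum_{p\ge2}\big(pc_p-(p+1)c_{p+1}\big)q^{p-1}
$$
decreases strictly from $2c_2$ to $0$. So the potential decreases up to $q^{\rm alg}$ and increases afterwards. ∎

**Corollary 3.5.** The sequence $(p\rho^p)_{p\ge2}$ is nonincreasing when $\rho\le2/3$, and $3c_3>2c_2$ when $\rho>2/3$. The condition $\rho\le2/3$ is $\sigma^2\ge1/2$. Apply Corollary 3.4, Theorem 3.1, and Theorem 3.3 with $p=3$. ∎

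**Proposition 3.6.** For $\sigma=0$ we have $\xi_2'(q)=q(2-q)/(1-q)^2$, so $q^{\rm alg}(\Delta)=1$ for all $\Delta>1/2$. Apply Theorem 3.3 to $\delta'\ell^2d$ samples, with $1/2<\delta'<\delta$, and keep both signs of each output. Every signal is then within an arbitrarily small constant $s_0$ of some candidate.

*Halving the error.* Let $u$ be a unit vector with $|u-x_j|\le s\le s_0$. Put $h=10s$ and
$$
\psi(t)=te^{-t^2/(2h^2)}-c\,te^{-t^2/2}.
$$
On $n'$ fresh samples, compute $F=\frac\ell{n'}\sum_ia_i\,\psi(y_i-\langle a_i,u\rangle)$. Then
$$
\mathbb EF=\sum_kb(|x_k-u|^2)\,(x_k-u),\qquad b(t)=(1+t/h^2)^{-3/2}-c\,(1+t)^{-3/2}.
$$
Choose $c=O(s^3)$ so that $b(2)=0$. The coefficient of the $j$-th term lies in $[0.98,1]$. For $k\ne j$, the coefficient is $O(s^3|\langle x_k,u\rangle|)$. Since $\|X\|\le2$, these other terms contribute $O(s^3)$ after projection orthogonally to $u$.

In each direction, a summand $a_i\psi$ satisfies Bernstein's moment condition with variance $O(s^3+s^2/\ell)$ and scale $O(s)$. Take $n'=C\ell^2d\,(s+1/\ell)$ with $C$ large. A net argument then gives $|F-\mathbb EF|\le s/10$ with probability at least $1-e^{-d}$. Hence $|u+\Pi_u^\perp F-x_j|\le s/4$, and normalizing this vector leaves an error of at most $s/2$.

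Repeat until $s\le d^{-10}$, using the same batches for all candidates. This takes $O(s_0\ell^2d+\ell d\log d)$ samples, which fits in the remaining budget when $s_0$ is small.

*Exact recovery.* Draw $2\ell d$ more samples. For a candidate within $d^{-10}$ of $x_j$, with probability tending to one, the samples with residual at most $d^{-9}$ are exactly those with label $j$. There are more than $d$ of them, so their linear system determines $x_j$. This holds for all $j$ simultaneously.

Discard any candidate that does not yield a consistent system of at least $d+1$ equations. Almost surely, $d+1$ equations with non-identical labels are inconsistent, because the determinant of the augmented system is a nonzero polynomial in the covariates. The surviving solutions are therefore exactly the signals. ∎
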